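\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\cal A}}
\newcommand{\Ho}{{\cal H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\proof}{\noindent{\bf Proof.~}}
\newcommand{\qed}{~~\mbox{$\Box$}\medskip}

\begin{document}

\title{Cohomology ring and rational homotopy type\\ of real subspace complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the multiplicative structure of the cohomology of the complement of a real subspace arrangement. Fix a finite dimensional real vector space $V$ and a finite collection $\A$ of proper affine subspaces, and write $M$ for the complement of their union. The nonempty intersections of members of $\A$, including $V$, are called {\it flats}. They form a poset $X$ under reverse inclusion, in which $A$ carries the label $\cd A$, its codimension.

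For hyperplanes the picture is classical. The complement of complex hyperplanes is formal by Brieskorn's theorem \cite{Br}, and Orlik and Solomon \cite{OS} presented its cohomology ring in terms of $X$. For real hyperplanes the ring consists of the functions on the set of regions. Varchenko and Gelfand \cite{VG} studied these functions through their jumps across the hyperplanes.

For arbitrary subspaces, Goresky and MacPherson \cite{GM} found the groups:
\begin{equation}\label{GM}
\tilde H^i(M)\cong\bigoplus_{A>V}\tilde H_{\cd A-i-2}((V,A)).
\end{equation}
In the complex case, De Concini and Procesi \cite{DCP} showed that the labeled lattice determines the rational homotopy type. Yuzvinsky \cite{Yu} reduced their model to an algebra of flags with a shuffle product. This gave him the rational multiplication on the right side of (\ref{GM}), and he conjectured the same formula over $\ZZ$. Deligne, Goresky and MacPherson \cite{DGM} and, independently, de Longueville and Schultz \cite{dLS} proved the conjecture.

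These two papers reach part of the real case. Call a flat $B$ a {\it wall} of a flat $A$ if $B$ is a hyperplane in $A$. If there are no walls, Yuzvinsky's formula holds after inserting one orientation sign for each transversal pair of flats; such signs are needed by \cite{Zi}. If there are walls, the formula describes only an associated graded ring (see the survey \cite{Va}). The ring itself is known for special families, such as coordinate arrangements \cite{Ca} and $k$-equal arrangements \cite{DT}. For an individual arrangement it can be computed from the cell complex of an auxiliary hyperplane arrangement \cite{BZ}.

Thus two problems remain over the reals. The first is to find the multiplication on the local homology groups in (\ref{GM}) for every arrangement. The second is to decide whether, in the absence of walls, the labeled lattice and the signs determine the rational homotopy type as well as the ring. We solve both.

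Some notation is needed for the first answer. Let $A^\circ$ be a flat $A$ with all smaller flats removed, and call the components of $A^\circ$ the {\it chambers} of $A$. Each $z\in V$ lies in $A^\circ$ for exactly one flat $A=A(z)$. Let $\Ho_A$ be the graded summand indexed by $A$ in (\ref{GM}), and let $\Ho_V$ be the coefficient ring. There are two operations on these modules, both defined on flags in Sections 2 and 3. For transversal $A,B$ there is the signed shuffle product $\circ:\Ho_A\otimes\Ho_B\to\Ho_{A\cap B}$. For a wall $B$ of $A$ with a chosen side there is a map $w:\Ho_B\to\Ho_A$, which erases $B$ from the flags ending with $A<B$. A {\it weight} is a function $z\mapsto f(z)\in\Ho_{A(z)}$ on $V$ that is constant on chambers and satisfies
$$f(z_+)-f(z_-)=w f(z)\eqno(*)$$
whenever $A(z)$ is a wall of $A$. Here $z_+$ and $z_-$ are points of $A$ close to $z$, on the chosen side and on the opposite side.

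\medskip
{\bf Theorem A.} {\it For every real arrangement and every commutative coefficient ring, $H^*(M)$ is canonically isomorphic to the module of weights. A weight can be prescribed arbitrarily on one chamber of each flat and is determined by these values. For a generic vector $v$, the cup product is
$$(fg)(z)=\sum_{(A,B)}f(z+\epsilon a)\circ g(z+\epsilon b).$$
The sum is over the transversal pairs of flats with $A\cap B=A(z)$, the vectors $a,b$ are parallel to $A,B$ and satisfy $a-b=v$, and $\epsilon>0$ is small.}
\medskip

Without walls each flat has one chamber, and we recover the theorems of \cite{Yu,DGM,dLS}. In general it follows that the ring of a linear arrangement depends only on the labeled lattice and an explicit finite list of orientation signs (Theorem \ref{data}). The signs of transversal pairs alone are not enough (Proposition \ref{examples}).

The second answer is negative, even for the real arrangements closest to complex hyperplane arrangements. Following \cite{GM}, a {\it $c$-arrangement} consists of subspaces of codimension $c$ all of whose intersections have codimension divisible by $c$.

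\medskip
{\bf Theorem B.} {\it For every even $c\geq4$ there are two linear $c$-arrangements, one real and one complex, with the same labeled lattice and the same signs, whose complements are not rationally homotopy equivalent. The complements are $(c-2)$-connected and have isomorphic integral cohomology rings. The complex one is formal and the real one is not.}
\medskip

So no rational model built from the labeled lattice and the signs can extend those of \cite{DCP,Yu} to real arrangements, however large the gaps between the dimensions of incident flats are required to be. The closest earlier result is a non-formal complement of five planes in $\RR^4$, found by Dimca, Papadima and Suciu \cite[Example 8.2]{DPS} by means of the fundamental group. We do not decide the case of odd $c$.

Our method for Theorem A is to attach to a cohomology class a residue at every point of $V$. The splitting of $H^*(M)$ by a choice of chambers goes back to \cite{DGM}, and a complex similar to ours appears in \cite{Sc}. We keep all the chambers at once, and compute the residue of a product by translating one of the factors. The resulting formula has the form of the Fulton--Sturmfels displacement rule for Minkowski weights \cite{FS}. For Theorem B we twist a complex arrangement by a flat vector bundle. The lattice and the signs do not notice the twist, but a twisted de Rham cohomology group notices the Euler number of the bundle, which can be nonzero by Milnor's theorem \cite{Mi}.

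Residues are constructed in Section 2. Sections 3 and 4 prove the additive and multiplicative parts of Theorem A. Section 5 discusses the data on which the ring depends. In Section 6 we build arrangements from flat bundles, and in Section 7 we prove Theorem B.

\section{Residues}

In this section we define the residue of a class of $H^*(M)$ at a point of $V$. In Sections 2--4 the coefficients lie in an arbitrary commutative ring $R$.

A {\it flag} is a chain $F=(A_1<\cdots<A_p)$ of flats different from $V$, with $p\geq0$. Its {\it top} is $A_p$, or $V$ if $p=0$. Let $\Phi$ be the free module on the flags, with $\deg F=-p$ and
$$\partial F=\sum_{i=1}^p(-1)^i(A_1<\cdots<\widehat{A_i}<\cdots<A_p).$$
The flags with top $A$ span a subquotient complex $\Phi_A$, whose differential omits the term $i=p$. For $A\ne V$, erasing the top gives $H^{-p}(\Phi_A)=\tilde H_{p-2}((V,A))$. Put
$$o_A=H^{*}(V,V\setminus A),\qquad \Ho_A=H^*(\Phi_A)\otimes o_A.$$
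The module $o_A$ is free of rank one and lies in degree $\cd A$. We identify these modules for parallel subspaces by translation.

Suppose that $X$ has a greatest element, so that it is a lattice with $A\vee B=A\cap B$. The product $F\circ G$ of two flags is defined as in \cite{Yu}. Take the signed sum of their shuffles, replace each shuffle by its sequence of partial joins, and discard the sequences with repetitions. This makes $\Phi$ a differential graded algebra (DGA). Indeed, the nerve of $X$ is a simplicial monoid under $\vee$, and $\Phi$ is the quotient of its normalized chain algebra by the differential ideal of simplexes not starting at $V$. The top of every term of $F\circ G$ is the join of the tops of $F$ and $G$.

For general $X$, flats $A,B$ are {\it transversal} if they meet and $\cd(A\cap B)=\cd A+\cd B$. Comparing codimensions, we then have
\begin{equation}\label{strict}
A'\leq A,\quad B'\leq B,\quad A'\cap B'=A\cap B\quad\Longrightarrow\quad A'=A,\ B'=B.
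\end{equation}
Hence the product in the lattice $[V,A\cap B]$ gives a chain map $\Phi_A\otimes\Phi_B\to\Phi_{A\cap B}$. We define $\Ho_A\otimes\Ho_B\to\Ho_{A\cap B}$ by
$$(\varphi\otimes u)\circ(\psi\otimes u')=(-1)^{\deg u\deg\psi}(\varphi\circ\psi)\otimes(u\cup u').$$

For an open set $U\subseteq V$ let $\Gamma(U)$ be the DGA of sections of the sheaf of singular cochains. This sheaf is a flabby resolution of $R$ on any manifold, with or without boundary \cite{Go}. For a closed set $Z$, the sections supported in $Z$ form a subcomplex $\Gamma_Z(U)$ that computes $H^*(U,U\setminus Z)$. In particular, if $U$ is convex and meets $A$, then
\begin{equation}\label{local}
H^*(\Phi_A\otimes\Gamma_A(U))=\Ho_A.
\end{equation}
Let $T(U)$ be the subcomplex of $\Phi\otimes\Gamma(U)$ spanned by the elements $F\otimes\gamma$ with $\gamma$ supported in the top of $F$. An element $t\in T(U)$ has components $t_A\in\Phi_A\otimes\Gamma_A(U)$.

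\begin{lemma}\label{resolution}
The map $T(U)\to\Gamma(U\cap M)$, $t\mapsto t_V|_{U\cap M}$, is a quasi-isomorphism, natural in $U$. If $X$ is a lattice, it is a homomorphism of DGA.
\end{lemma}

\proof
It is a chain map because the coefficients of nonempty flags vanish on $M$. If $X$ is a lattice, then $T(U)$ is a subalgebra, since the support of a product lies in the intersection of the supports. The map is multiplicative since only empty flags multiply to the empty flag.

The lengths of flags are bounded, so it suffices to prove that the map is a quasi-isomorphism for $\partial$ in each cochain degree $i$. Let $Z_m$ be the union of the flats of codimension at least $m$, and filter the cochains by the condition of being supported in $Z_m$. By flabbiness, the $m$-th quotient of $\Gamma^i_A(U)$ is the direct sum of the modules $\Gamma^i_{B^\circ}(U\setminus Z_{m+1})$ over the flats $B\geq A$ of codimension $m$. So the associated graded complex is the sum over all $B$ of these modules, each tensored with the complex of flags with top $\leq B$. For $B\neq V$ the latter is the augmented chain complex of the cone $(V,B]$ and is acyclic. The summand for $B=V$ is $\Gamma^i(U\cap M)$.
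\qed

Let $z\in A^\circ$ and let $U$ be a ball about $z$ meeting only flats $\leq A$. Then $t\mapsto t_A$ is a chain map $T(U)\to\Phi_A\otimes\Gamma_A(U)$. By Lemma \ref{resolution} and (\ref{local}) we obtain a homomorphism
$$H^*(M)\to H^*(U\cap M)\to\Ho_A,\qquad f\mapsto f(z).$$
We call $f(z)$ the {\it residue} of $f$ at $z$. It does not change when $U$ is replaced by a smaller ball about a point of $A$. Hence it is constant on chambers.

\begin{proposition}[cf.\ \cite{DGM}]\label{split}
Choose $z_A\in A^\circ$ for each flat $A$. Then $f\mapsto(f(z_A))_A$ is an isomorphism $H^*(M)\to\bigoplus_{A\in X}\Ho_A$.
\end{proposition}

\proof
Take small balls $U_A$ about the points $z_A$. Our map is induced by the chain map
$$T(V)\to\bigoplus_A\Phi_A\otimes\Gamma_A(U_A),\qquad t\mapsto(t_A|_{U_A})_A.$$
Filter both sides by the codimension of the top. On the associated graded complexes we get the sum of the restrictions $\Phi_A\otimes\Gamma_A(V)\to\Phi_A\otimes\Gamma_A(U_A)$. These are quasi-isomorphisms by (\ref{local}).
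\qed

\section{Crossing a wall}

In this section we find all the relations among the residues of a class.

Let $B$ be a wall of $A$, and let $A^+$ and $A^-$ be the components of $A\setminus B$. The cohomology of $V\setminus B$ with supports in $A^+$ is $o_A$. The cohomology of $V$ with supports in the closed half-space $A^+\cup B$ is zero. So the connecting homomorphism is an isomorphism $\delta:o_A\to o_B$ of degree 1.

Define $r:\Phi_B\to\Phi_A$ as follows. Erase $B$ from a flag; keep the result if its top is $A$, and replace it by 0 otherwise. No flat lies strictly between $A$ and $B$, so $r$ commutes with the differentials. The map in $(*)$ is
$$w:\Ho_B\to\Ho_A,\qquad w(\varphi\otimes\delta u)=r\varphi\otimes u.$$
It has degree 0, and it changes sign when $A^+$ and $A^-$ are interchanged.

\begin{lemma}\label{jump}
The residues of every class $f\in H^*(M)$ satisfy $(*)$.
\end{lemma}

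\proof
We may assume that $f$ is homogeneous. Let $z\in B^\circ$, let $U$ be a ball about $z$ meeting only flats $\leq B$, and represent $f|_{U\cap M}$ by a cocycle $t\in T(U)$.

Fix a generator $u$ of $o_A$. Represent it by a cocycle on $U\setminus B$ supported in $A^+$, and extend this cocycle by flabbiness to a cochain $\theta\in\Gamma_A(U)$. Then $d\theta\in\Gamma_B(U)$ represents $\delta u$. Write $f(z)=[\varphi]\otimes\delta u$, where $\varphi$ is a cycle of degree $-p-1$. After changing $t$ by a coboundary we have $t_B=\varphi\otimes d\theta$.

Denote the differential of $\Phi_A\otimes\Gamma_A(U)$ by $D$. The only flat $>A$ that meets $U$ is $B$. So the component with top $A$ of the cocycle equation for $t$ is
$$Dt_A+(-1)^{p+1}r\varphi\otimes d\theta=0.$$
Also $D(r\varphi\otimes\theta)=(-1)^pr\varphi\otimes d\theta$. Hence $t_A-r\varphi\otimes\theta$ is a $D$-cocycle on all of $U$, and it has the same class near $z_+$ as near $z_-$. These two classes are $f(z_+)-[r\varphi]\otimes u$ and $f(z_-)$.
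\qed

\begin{theorem}\label{additive}
Taking residues is an isomorphism from $H^*(M)$ onto the module of weights. Evaluation on one chosen chamber of each flat is an isomorphism from this module onto $\bigoplus_A\Ho_A$.
\end{theorem}

\proof
The first map is defined by Lemma \ref{jump}, and the composition is bijective by Proposition \ref{split}. It remains to show that the second map is injective. Suppose that a nonzero weight $f$ vanishes on the chosen chambers. Take a maximal $A\in X$ such that $f$ is not identically zero on $A^\circ$. Any two chambers of $A$ can be joined by a segment that leaves $A^\circ$ only by crossing sets $B^\circ$ with $B$ a wall of $A$. Since $f$ vanishes on these sets, $(*)$ shows that $f$ is constant on $A^\circ$. So it is zero there, a contradiction.
\qed

The proof also shows how to pass from the coordinates (\ref{GM}) to a weight. One works from the smallest flats to the largest and adds up the jumps $(*)$ along segments issuing from the chosen chambers.

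\section{Multiplication of weights}

In this section we compute the residues of a cup product. Call $v\in V$ {\it generic} if it does not lie in the sum of the direction spaces of two flats unless this sum is $V$.

\begin{theorem}\label{product}
Let $v$ be generic, $f,g\in H^*(M)$ and $z\in C^\circ$. For each transversal pair $(A,B)$ with $A\cap B=C$ write $v=a-b$ with $a$ parallel to $A$ and $b$ parallel to $B$. Then for small $\epsilon>0$ we have $z+\epsilon a\in A^\circ$, $z+\epsilon b\in B^\circ$ and
\begin{equation}\label{rule}
(fg)(z)=\sum_{(A,B)}f(z+\epsilon a)\circ g(z+\epsilon b).
\end{equation}
\end{theorem}

\proof
(a) Take $z$ as the origin. Let $M_C$ be the complement of those members of $\A$ that contain $C$. For a small ball $U$ about $z$, the inclusion of $U\cap M=U\cap M_C$ into $M_C$ is a homotopy equivalence. Residues at points of $U$ depend only on restrictions to $U\cap M$. So we can replace $M$ by $M_C$. Now $X$ is a lattice of linear subspaces with greatest element $C$. Its chambers are cones, so we can take $\epsilon=1$.

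(b) Let $(A,B)$ be transversal with $A\cap B=C$. If $a$ belonged to a flat $A'>A$, then $v$ would lie in $A'+B$. This is a proper subspace since $A'\cap B=C$. Thus $a\in A^\circ$, and similarly $b\in B^\circ$. We have $A\cap(B+v)=a+C$. This translate of $C$ determines the pair, because $A=A(a)$ and $B=A(a-v)$. So different pairs give disjoint translates. Choose a closed ball about the origin containing all the vectors $a$, and let $Z$ be the sum of this ball and $C$. The inclusion of any translate of $C$ into $Z$ identifies $H^*(\Gamma_Z(V))$ with $o_C$, and all these identifications agree.

(c) Represent $f$ and $g$ by cocycles $t,t'\in T(V)$. Define $\pi_1,\pi_2:V\times[0,1]\to V$ by $\pi_1(x,s)=x$ and $\pi_2(x,s)=x-sv$. The product $\pi_1^*t\cdot\pi_2^*t'$ is a cocycle of $\Phi\otimes\Gamma(V\times[0,1])$. Let $\rho$ be its component with top $C$. Since $C$ is the greatest flat, $\rho$ is a cocycle of $\Phi_C\otimes\Gamma(V\times[0,1])$.

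If $(x,s)$ is in the support of $\rho$, then $x\in A$ and $x-sv\in B$ for some flats with $A\cap B=C$. For $s=0$ this means that $x\in C$. For $s>0$ it gives $v\in A+B$, so the pair is transversal and $x\in sa+C$. Hence $\rho$ is supported in $Z\times[0,1]$. By homotopy invariance, its restrictions $\rho_0$ and $\rho_1$ to $s=0$ and $s=1$ have the same class in
$$H^*(\Phi_C\otimes\Gamma_Z(V))=\Ho_C.$$
By Lemma \ref{resolution}, the class of $\rho_0=(tt')_C$ is $(fg)(z)$.

(d) The cocycle $\rho_1$ is supported in the disjoint union of the translates $a+C$. Its class is therefore a sum of contributions of these translates, and each contribution can be computed in a small ball $U$ about $a$. Put $\tau(x)=x-v$. By (b), $U$ meets only flats $\leq A$ and $\tau U$ meets only flats $\leq B$. By (\ref{strict}),
$$\rho_1|_U=t_A\cdot\tau^*t'_B.$$
The two factors are cocycles representing $f(a)$ and $g(b)$. So the contribution is $f(a)\circ g(b)$, and (\ref{rule}) follows.
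\qed

Theorems \ref{additive} and \ref{product} together are Theorem A. In particular the right side of (\ref{rule}) does not depend on $v$.

\begin{corollary}[\cite{DGM,dLS}]\label{nowalls}
If there are no walls, then $H^*(M)=\bigoplus_A\Ho_A$ canonically. The product of $\Ho_A$ and $\Ho_B$ is $\circ$ if $A,B$ are transversal and 0 otherwise.
\end{corollary}

\begin{remark}\rm
For the origin in $V=\RR$, a weight consists of two values $f_\pm$ and their jump. Formula (\ref{rule}) with $v>0$ reads
$$f_+g_+-f_-g_-=f_+(g_+-g_-)+(f_+-f_-)g_-.$$
The choice $v<0$ gives the other form of this Leibniz rule.
\end{remark}

\section{Oriented data}

In this section the subspaces are linear. We show that the vector $v$ and the chambers can be eliminated in favor of signs attached to flats.

Orient every flat, including $V$. The exact sequence $0\to A\cap B\to A\oplus B\to A+B\to0$ then orients the sum of any ordered pair of flats.

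\begin{definition}
The oriented data of $\A$ consist of the labeled lattice $X$ and the following.

(a) For each transversal pair $(A,B)$, the sign comparing the orientations of $A+B$ and $V$.

(b) The list of all $(P,P',A,B,D)\in X^5$ such that $P'$ is a wall of $P$, $A+B$ is a hyperplane in $D$, $P\subseteq D$ and $P'\subseteq A+B$; and for each of them the sign ($+$, $-$ or $0$) of the natural map of oriented lines $P/P'\to D/(A+B)$.
\end{definition}

Part (b) is empty when there are no walls.

\begin{theorem}\label{data}
The oriented data determine the ring $H^*(M,R)$ for every $R$.
\end{theorem}

\proof
The orientations give generators of the modules $o_A$ and a positive side of each wall. In these terms the operations $\circ$ and $w$ are determined by $X$ and (a).

Encode a chamber of $A$ by its sign vector with respect to the walls of $A$. These vectors are the topes of the oriented matroid of the walls, so they are determined by its cocircuits \cite{OM}. The cocircuits are, up to sign, the sign vectors of the lines $P/P'$, where $P'$ is the intersection of all the walls of $A$ and $P\subseteq A$ is an intersection of walls with $\dim P/P'=1$. They are listed in (b).

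Next let $z\in C^\circ$ and $A\leq C$. A wall $B$ of $A$ that does not contain $C$ meets $C$ in a wall of $C$. The side of $B$ on which $z$ lies is given by the chamber of $z$ and the sign of $C/(B\cap C)\to A/B$. So the data determine the relations $(*)$, and hence the module of weights. They also determine the passage from $M$ to $M_C$ in step (a) of the proof of Theorem \ref{product}. It remains to compute $(fg)(z)$ when $C$ is the greatest flat.

Two different walls of a flat intersect in a common wall of both. It follows by induction on dimension that, by passing repeatedly from a flat to a wall, one always ends at the same flat without walls. Call it the {\it core} of the initial flat. The relations $(*)$ involve only flats with a common core. So every weight is a sum of weights each supported on the flats with one core. By bilinearity we can assume that $f$ and $g$ are of this kind, with cores $Y$ and $Y'$. We are free to choose $v$ depending on $Y$ and $Y'$.

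If there is no transversal pair with these cores, then (\ref{rule}) is zero. Otherwise fix such a pair $(A_0,B_0)$ and chains of walls leading from $Y$ up to $A_0$ and from $Y'$ up to $B_0$. For each step $P'\subset P$ choose a vector on the positive side of $P'$ in $P$. List these vectors as $e_1,\ldots,e_m$, going up the first chain and then up the second. They span $V$ modulo $Y+Y'$. Take a small $\eta>0$, and let $v$ be a generic vector sufficiently close to $\sum\eta^ie_i$.

Let $H$ be a hyperplane of $V$ that is a sum of two flats with cores $Y$ and $Y'$. Then $v$ lies on the same side of $H$ as the first $e_i$ outside $H$. For this step and all earlier steps, $P'$ is spanned by a core and earlier vectors, so $P'\subseteq H$. Hence (b) tells us on which side of $H$ the vector $v$ lies.

Now let $(A,B)$ be a transversal pair with cores $Y,Y'$ and $A\cap B=C$, and let $v=a-b$. If $A_1$ is a wall of $A$, then $H=A_1+B$ is a hyperplane as above and $a\equiv v$ modulo $H$. So the sign of $A/A_1\to V/H$ determines the side of $A_1$ on which $a$ lies. This determines the chamber of $a$. The same argument applies to $b$, so every term of (\ref{rule}) is determined.
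\qed

Without walls, the labeled lattice determines the ring modulo 2, and together with (a) it determines the integral ring. Both statements fail in general.

\begin{proposition}\label{examples}
(i) There are two arrangements of four planes in $\RR^4$ with the same labeled lattice and non-isomorphic cohomology rings modulo 2.

(ii) There are two arrangements of nine planes in $\RR^4$ with the same labeled lattice, the same signs (a), and non-isomorphic rational cohomology rings.
\end{proposition}

\proof
We begin with (ii). Let $v_1,v_2,v_3$ be the standard basis of $\RR^3$ and put $v_4=(1,\kappa,1)$, where $\kappa=\pm1$. Indices $i$ are taken modulo 4. The linear forms $l_i=\det(v_i,v_{i+1},\cdot)$ are
$$l_1=x_3,\quad l_2=x_1,\quad l_3=x_2-\kappa x_1,\quad l_4=x_2-\kappa x_3.$$
They satisfy one linear relation. So they realize all the sign vectors in $\{+,-\}^4$ except $\pm({+}{-}{-}{+})$ for $\kappa=1$ and $\pm({+}{-}{+}{-})$ for $\kappa=-1$. In each case choose points $p_1,\ldots,p_5$ with sign vectors
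$$({-}{+}{+}{+}),\quad({+}{-}{+}{+}),\quad({+}{+}{-}{+}),\quad({+}{+}{+}{-}),\quad({+}{+}{-}{-}).$$
In $V=\RR^3\oplus\RR e$ put $\tilde v_i=v_i$ for $i\leq3$ and $\tilde v_4=v_4+e$. Take the oriented planes $A_i=\langle\tilde v_i,\tilde v_{i+1}\rangle$ and $B_j=\langle p_j,e\rangle$. The other flats are $V$, the lines $\langle\tilde v_i\rangle$ and $\langle e\rangle$, and 0. The signs of transversal pairs of planes are given by the signs of $l_i(p_j)$ and by $\det(\tilde v_1,\ldots,\tilde v_4)=1$. Thus neither $X$ nor (a) depends on $\kappa$.

The planes $A_i$ and the planes $B_j$ cut out two disjoint connected graphs $G_1$ and $G_2$ in $S^3$. By Alexander duality, $H^1(M)=H_1(G_1)\oplus H_1(G_2)$ and $H^2(M)$ has rank one. The cup product vanishes on each summand of $H^1(M)$ and pairs the two summands by linking numbers. So over a field the rank of the linking pairing is an invariant of the graded ring.

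Project $S^3\setminus\{\pm e\}$ onto the unit sphere of $\RR^3$. The graph $G_2$ consists of the half-circles from $e$ to $-e$ lying over the directions $\pm p_j$. The image of a cycle of $G_1$ bounds a 2-chain, which we view as a function $h$ defined up to a constant. The linking numbers of the cycle are differences of values of $h$ at the points $\pm p_j$. Hence the rank of the pairing is the dimension of the space of these functions on $\{\pm p_j\}$ modulo constants.

The group $H_1(G_1)$ is generated by the four great circles, four cycles made of halves of two consecutive circles, and the quadrilateral $\tilde v_1\tilde v_2\tilde v_3\tilde v_4$. The corresponding functions are the indicators $h_i$ of $\{l_i>0\}$, the products $h_ih_{i+1}$, and the indicator $h_0$ of the spherical quadrilateral $v_1v_2v_3v_4$. The values of the first eight do not depend on $\kappa$. For $\kappa=-1$ the quadrilateral is $\{l_1,\ldots,l_4\geq0\}$, so $h_0$ vanishes at all ten points. For $\kappa=1$ it is $\{x_1,x_2\geq x_3\geq0\}\cup\{x_2,x_3\geq x_1\geq0\}$, so $h_0$ is 1 at $p_3,p_4$ and 0 at the other eight points. The functional
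$$h\mapsto\sum_jn_j\,(h(p_j)-h(-p_j)),\qquad (n_j)=(-1,-1,1,1,-2),$$
kills even functions and the functions $s_i=\operatorname{sign}l_i$. Since $h_i=(1+s_i)/2$, it kills $1$, $h_i$ and $h_ih_{i+1}$. For $\kappa=1$ its value on $h_0$ is 2. So the two rational ranks differ by one.

For (i), keep only $A_1,A_2,B_1,B_2$. Choose non-proportional $p_1,p_2$ whose signs with respect to $l_1,l_2$ are either $({+}{+}),({+}{+})$ or $({+}{+}),({+}{-})$. The relevant functions are $h_1,h_2,h_1h_2$. Over any field the rank is 1 in the first case and 3 in the second.
\qed

\section{Arrangements from flat bundles}

In this section we construct the two arrangements of Theorem B. From now on $c\geq4$ is even, and cohomology is real unless stated otherwise.

By \cite{Mi}, a closed oriented surface of genus 2 carries a flat oriented plane bundle with Euler number 1. The product of $c/2$ copies is a flat oriented bundle $E$ of rank $c$, with Euler number 1, on a closed oriented $c$-manifold $K$. Take the barycentric subdivision of a fine triangulation of $K$. Its vertices are colored by $0,\ldots,c$ so that each facet ($c$-simplex) $\sigma$ has exactly one vertex $\sigma(j)$ of each color $j$. We make the triangulation so fine that every connected union of at most $c+2$ facets lies in an embedded ball. Then $E$ is trivial as a flat bundle over any union of at most $c+2$ facets.

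Choose a positive frame of $E$ at each vertex and a positive parallel frame over each facet. For a vertex $x$ of $\sigma$ let $g_{\sigma,x}\in GL^+_c(\RR)$ convert coordinates at $x$ into coordinates over $\sigma$. Let $\lambda_x$ be positive numbers, to be chosen below. On the space $Q=(\RR^c)^{c+1}$ with points $q=(q_0,\ldots,q_c)$ define linear maps to $\RR^c$ by
$$\ell_\sigma(q)=\sum_j\lambda_{\sigma(j)}\,g_{\sigma,\sigma(j)}\,q_j,\qquad
\ell'_\sigma(q)=\sum_j\lambda_{\sigma(j)}\,q_j.$$
For a set $S$ of facets and a set $J$ of colors, consider the scalar matrix $\Lambda_{S,J}=(\lambda_{\sigma(j)})$ and the block matrix $L_{S,J}=(\lambda_{\sigma(j)}g_{\sigma,\sigma(j)})$, where $\sigma\in S$ and $j\in J$. Since $c$ is even, permuting blocks does not affect determinants.

\begin{lemma}\label{minors}
The numbers $\lambda_x$ can be chosen so that $\rk L_{S,J}=c\cdot\rk\Lambda_{S,J}$ for all $S,J$, and $\det L_{S,J}>0$ whenever $\Lambda_{S,J}$ is square and invertible.
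\end{lemma}

\proof
Put $\lambda_x=t^{\mu_x}$, where the real numbers $\mu_x$ are linearly independent over $\QQ$ and $t$ is large. Then each minor that is not identically zero as a polynomial in $\lambda$ has the sign of its leading term. This is the term whose exponent $m$ maximizes $\sum\mu_xm_x$.

Assume first that $|S|\leq c+2$. Triviality of $E$ over these facets gives $g_{\sigma,x}=k_\sigma h_x$ with $k_\sigma,h_x\in GL_c^+(\RR)$. Row operations of positive determinant remove the $k_\sigma$. So we can assume that
$$L_{S,J}=(\Theta\otimes1_c)\,D.$$
Here $\Theta$ is the incidence matrix between $S$ and the vertices of these facets with colors in $J$. The matrix $D$ has the block $\lambda_xh_x$ in the row of $x$ and the column of its color, and zeros elsewhere. The matrix $\Lambda_{S,J}$ factors in the same way, with scalars $\lambda_x$ in place of blocks.

By the Cauchy--Binet formula, $\rk\Lambda_{S,J}$ is the largest number of independent columns of $\Theta$ with different colors. By the matroid intersection theorem \cite{Ed}, this number equals $\rk\Theta_I+|J\setminus I|$ for some $I\subseteq J$, where $\Theta_I$ consists of the columns with colors in $I$. The block columns of $L_{S,J}$ indexed by $I$ have rank at most $c\cdot\rk\Theta_I$. Hence
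\begin{equation}\label{upper}
\rk L_{S,J}\leq c\cdot\rk\Lambda_{S,J}.
\end{equation}

Now let $\Lambda_{S,J}$ be square and invertible, and expand $\det L_{S,J}$ by the Cauchy--Binet formula. A nonzero term selects a basis among the columns of $\Theta$ for each of the $c$ coordinates of $\RR^c$. It also selects exactly $c$ rows of $D$ of each color. So if $\lambda^m$ is its monomial, then $m/c$ lies in the base polytope of the column matroid of $\Theta$ and in that of the partition matroid of the colors. By Edmonds' theorem \cite{Ed}, the intersection of two base polytopes is the convex hull of the indicator vectors of the common bases. For a common basis $I$, the monomial $\prod_{x\in I}\lambda_x^c$ comes from exactly one term. Its coefficient is $\prod_{x\in I}\det h_x$ times the $c$-th power of a nonzero minor of $\Theta$, so it is positive. A linear function attains its maximum on a polytope at a vertex. Therefore the leading term is one of these, and $\det L_{S,J}>0$.

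Finally, for arbitrary $S$ choose a row basis $S_0$ of $\Lambda_{S,J}$. Then $|S_0|\leq c+1$, and the previous paragraph gives $\rk L_{S_0,J}=c|S_0|$. By (\ref{upper}) for the sets $S_0\cup\{\sigma\}$, every row of $L_{S,J}$ is a combination of rows of $L_{S_0,J}$.
\qed

Fix such numbers $\lambda_x$. Let $N\subset Q$ be the complement of the subspaces $\ker\ell_\sigma$. For a set $J$ of colors let $N_J$ be the set of $q\in N$ with $q_j=0$ for $j\notin J$. Note that $N_\emptyset=\emptyset$. The real arrangement $\A$ of Theorem B lies in $Q\times Q=\{(y,z)\}$ and consists of the subspaces
\begin{equation}\label{arr}
y_j=0,\qquad z_j=0,\qquad\ell_\sigma(y-z)=0
\end{equation}
for all colors $j$ and facets $\sigma$. Its complement is $M$. Replacing $\ell_\sigma$ by $\ell'_\sigma$ we define $N'$, $N'_J$, $\A'$ and $M'$. The primed arrangements are complex under the identification $\RR^c=\CC^{c/2}$.

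Fix a closed $(c-1)$-form $\omega$ on $\RR^c\setminus0$ with integral 1 over the unit sphere. For a linear surjection $\ell$ onto $\RR^c$ write $\omega(\ell)$ for the form $\ell^*\omega$ and for its class.

\begin{lemma}\label{same}
$\A$ and $\A'$ are $c$-arrangements with the same oriented data. The ring $H^*(M)$ is generated by the classes $\omega(\ell)$ of the equations (\ref{arr}), and there is a ring isomorphism $H^*(M)\cong H^*(M')$ matching these classes with their primed versions. The analogous statements hold for $N_J$ and $N'_J$ if $J\ne\emptyset$.
\end{lemma}

\proof
Take a set of equations (\ref{arr}) consisting of $n$ coordinate equations and the equations indexed by $S$. Let $J$ be the set of colors $j$ for which $y_j$ and $z_j$ do not both occur. For each $j$ pass to the coordinates $(q_j,y_j)$ or $(q_j,z_j)$, where $q_j=y_j-z_j$, keeping a coordinate that occurs if there is one. We see that the system has rank $cn+\rk L_{S,J}$. By Lemma \ref{minors}, this is divisible by $c$ and equals the rank of the primed system. So the labeled lattices agree, and there are no walls.

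If the system is square and nonsingular, its determinant is a positive multiple of $\det L_{S,J}$, since operations with scalar blocks contribute $c$-th powers. So it is positive. Coorient each flat by any independent set of equations defining it. Two such sets can be completed to nonsingular square systems by the same coordinate equations, so they give the same coorientation. With this choice all the signs of transversal pairs are positive. The same holds for $\A'$.

Corollary \ref{nowalls} now gives a ring isomorphism, over $\ZZ$ as well. The lattice is geometric, so $\Ho_A$ lies in degree $(c-1)\cd A/c$. Hence $\omega(\ell)$ can have residues only along members of the arrangement. It has a nonzero residue only along $\ker\ell$, since it extends across the generic points of the other members. This residue is determined by the coorientation, so the isomorphism matches these classes. They generate $H^*(M')$ by \cite[Section 7]{Yu}. For $N_J$ the proof is the same, with the equations $q_j=0$ used for completion.
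\qed

The bundle $E$ becomes visible in relative cohomology. Let $W\subset N$ and $W'\subset N'$ be the sets of points with $q_j=0$ for at least one $j$.

\begin{proposition}\label{relative}
$\dim H^*(N,W)<\dim H^*(N',W')$.
\end{proposition}

\proof
The closed covering of $W$ by the sets $\{q_j=0\}$ gives a spectral sequence
$$E_1^{p,i}=\bigoplus_{|J|=c+1-p}H^i(N_J)\ \Longrightarrow\ H^{p+i}(N,W),$$
in which $d_1$ is an alternating sum of restrictions. There is a similar sequence for $(N',W')$. The isomorphisms of Lemma \ref{same} commute with restrictions, since they do so on generators. So the two terms $E_2$ are isomorphic.

The primed sequence is a spectral sequence of mixed Hodge structures \cite[8.3.5]{De}. Each $\omega(\ell'_\sigma)$ is pulled back from $\CC^{c/2}\setminus0$ by an algebraic map and has weight $c$. Thus the row $i=k(c-1)$ is pure of weight $kc$, and all other rows are zero. Hence the primed sequence degenerates at $E_2$. It suffices to show that the other one does not.

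Let $\varepsilon_\sigma=\pm1$ compare the orientation of $\sigma$ given by the order of colors with the orientation of $K$. Put
$$\beta=\sum_\sigma\varepsilon_\sigma\,\omega(\ell_\sigma)\in H^{c-1}(N)=E_1^{0,c-1}.$$
Fix $j$. The facets fall into pairs $\sigma,\sigma'$ that differ only in the vertex of color $j$, and $\varepsilon_{\sigma'}=-\varepsilon_\sigma$. On $\{q_j=0\}$ we have $\ell_{\sigma'}=k\,\ell_\sigma$, where $k\in GL_c^+(\RR)$ compares the two parallel frames over the common face. So $\beta$ restricts to zero on $\{q_j=0\}$, that is, $d_1\beta=0$. If the sequence degenerated at $E_2$, then $\beta$ would come from $H^{c-1}(N,W)$ and would vanish on all cycles of $W$.

Choose $q\in Q$ so that, for each $\sigma$, any $c$ of the vectors $g_{\sigma,\sigma(j)}q_j$ are independent. Consider the simplex
$$\Delta=\{(s_0q_0,\ldots,s_cq_c)\ |\ s_j\geq0,\ \textstyle\sum s_j=1\}.$$
Its boundary lies in $W$. Let $\xi$ be the section of $E$ that has coordinates $\lambda_xq_j$ at each vertex $x$ of color $j$ and is affine on each facet with respect to the parallel frame. On $\sigma$ it is given by $s\mapsto\ell_\sigma(s_0q_0,\ldots,s_cq_c)$. It has no zeros on the $(c-1)$-skeleton, and its degree on $\partial\sigma$ is $\langle\omega(\ell_\sigma),\partial\Delta\rangle$. So $\langle\beta,\partial\Delta\rangle$ is the sum of the indices of the zeros of $\xi$. This is the Euler number of $E$, which is not zero.
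\qed

\section{Non-formal $c$-arrangements}

In this section we recover $\dim H^*(N,W)$ from the de Rham algebra of $M$ and finish the proof of Theorem B.

We first recall a standard test for formality (cf.\ \cite{AS}). Let $Y$ be a connected manifold with finite Betti numbers and $\alpha$ a closed form of odd degree at least 3. Denote by $H(Y,\alpha)$ the cohomology of the $\ZZ/2$-graded complex $(\Omega(Y),d+\alpha\wedge)$. Multiplication by $e^\gamma$ shows that it does not change when $d\gamma$ is added to $\alpha$. The filtration by degree gives a spectral sequence from $H^*(Y)$ to $H(Y,\alpha)$ whose first differential is multiplication by $[\alpha]$. Thus
\begin{equation}\label{test}
\dim H(Y,\alpha)\leq\dim H(H^*(Y),[\alpha]).
\end{equation}
If $Y$ is formal, then equality holds. Indeed, its real minimal model then has quasi-isomorphisms to $\Omega(Y)$ and to $H^*(Y)$ inducing the same map on cohomology. Both factor through a bounded quotient of the model by an acyclic ideal lying in degrees above $\dim Y$. By comparison of spectral sequences, both remain quasi-isomorphisms after twisting by a cocycle representing $[\alpha]$.

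On $M$ and on $M'$ we use the form
$$\alpha=\sum_{j=0}^c\alpha_j,\qquad\alpha_j=\omega(y_j)-\omega(z_j).$$

\begin{lemma}\label{twisted}
$H(M,\alpha)\cong H^*(N,W)$ and $H(M',\alpha)\cong H^*(N',W')$ as linear spaces.
\end{lemma}

\proof
The argument uses only that $N$ is open in $Q$, so it suffices to treat $M$.

(a) Consider the space of pairs $(y_j,z_j)$ of distinct nonzero vectors of $\RR^c$. It is the configuration space of three points modulo translations. By \cite{Co}, its cohomology vanishes above degree $2(c-1)$ and satisfies the Arnold relation, which can be written as
$$(\omega(y_j)-\omega(z_j))\,(\omega(y_j)-\omega(y_j-z_j))=0.$$
Put $\eta_j^{(0)}=\omega(y_j)-\omega(y_j-z_j)$. We choose successively forms $\eta_j^{(k)}$ of degree $c-1+k(c-2)$ such that
$$d\eta_j^{(k+1)}=-\alpha_j\wedge\eta_j^{(k)}.$$
The right side is closed because $\alpha_j\wedge\alpha_j=0$. It is exact for $k=0$ by the Arnold relation, and for $k>0$ because its degree exceeds $2(c-1)$. The finite sum $\eta_j=\sum_k\eta_j^{(k)}$ is odd and is closed for $d+\alpha_j$. Hence $\eta=\eta_0\wedge\cdots\wedge\eta_c$ is closed for $d+\alpha$.

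(b) Define $\pi:M\to N$ by $\pi(y,z)=y-z$. Let $\Omega_{N,W}$ be the sheaf of forms on $N$ that vanish near $W$. It is a fine resolution of the constant sheaf on $N\setminus W$ extended by zero, so its global sections compute $H^*(N,W)$. The form $\eta$ is defined on $\pi^{-1}(N\setminus W)$. Therefore $\theta\mapsto\pi^*\theta\wedge\eta$, extended by zero, is a map of 2-periodic complexes of fine sheaves on $N$,
\begin{equation}\label{sheaves}
(\Omega_{N,W},d)\longrightarrow(\pi_*\Omega_M,d+\alpha),
\end{equation}
after a shift of parity.

(c) We check that (\ref{sheaves}) is a quasi-isomorphism on stalks. Let $q\in N$ and let $O=\prod O_j\subset N$ be a product of small balls about the vectors $q_j$. Then $\pi^{-1}O$ is the product of the spaces
$$Y_j=\{(y_j,z_j)\ |\ y_j\neq0,\ z_j\neq0,\ y_j-z_j\in O_j\}.$$
If $q_j=0$, then scaling shows that $Y_j$ is homotopy equivalent to $(\RR^c\setminus0)^2$. Its cohomology is the exterior algebra on $\omega(y_j)$ and $\omega(z_j)$, on which multiplication by $\alpha_j$ is acyclic. If $q_j\neq0$, then $Y_j$ fibers over $O_j$ with fiber $\RR^c$ minus two points. Its cohomology has the basis $1,\omega(y_j),\omega(z_j)$, and the cohomology of multiplication by $\alpha_j$ is the line spanned by $\omega(y_j)$.

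Now apply the K\"unneth formula and the spectral sequence above. If $q\in W$, we get $H(\pi^{-1}O,\alpha)=0$. If $q\notin W$, this space is one-dimensional. It is spanned by $\eta$, because the forms $\omega(y_j-z_j)$ are exact on $\pi^{-1}O$ and so the lowest term of $\eta$ represents $\prod\omega(y_j)$. In both cases (\ref{sheaves}) is a quasi-isomorphism at $q$.

(d) The cone of (\ref{sheaves}) is thus an exact 2-periodic complex of fine sheaves. For its sheaves of cocycles ${\cal Z}^k$ we have $H^i(N,{\cal Z}^k)\cong H^{i+1}(N,{\cal Z}^{k-1})$ for $i\geq1$. Since $N$ has finite cohomological dimension, all these groups vanish. Hence the complex of global sections of the cone is exact, and the lemma follows.
\qed

\begin{theorem}\label{nonformal}
The complement $M$ of the $c$-arrangement (\ref{arr}) is not formal. It is not rationally homotopy equivalent to $M'$.
\end{theorem}

\proof
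Use in turn Lemma \ref{twisted}, Proposition \ref{relative}, Lemma \ref{twisted} again, inequality (\ref{test}) and Lemma \ref{same}:
\begin{align*}
\dim H(M,\alpha)&=\dim H^*(N,W)<\dim H^*(N',W')=\dim H(M',\alpha)\\
&\leq\dim H(H^*(M'),[\alpha])=\dim H(H^*(M),[\alpha]).
\end{align*}
So (\ref{test}) is strict for $M$. Hence $M$ is not formal over $\RR$, and therefore not over $\QQ$. On the other hand, the complement of a complex arrangement with a geometric lattice is formal \cite{FY}, and this applies to $M'$.
\qed

Both $M$ and $M'$ are complements of subspaces of codimension $c$, so they are $(c-2)$-connected. Their oriented data agree by Lemma \ref{same}, so their integral cohomology rings agree by Corollary \ref{nowalls}. This completes the proof of Theorem B.

\end{document}
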